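\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\Ndim}{Ndim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}{\noindent\textit{Proof.} }{\hfill$\square$\medskip}

\begin{document}

\title{Non-noetherian domains whose proper cyclic modules are artinian.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Camillo and Krause asked whether a ring $R$ must be right noetherian when $R/L$ is artinian for every nonzero right ideal $L$. We show that the answer is no. The question concerns the class of singular modules of an Ore domain, which is the only coatom of its injective profile, and we construct simple subrings of free fields for which this class is prescribed in advance. Over any field, we obtain a simple domain that satisfies the hypothesis on both sides and is noetherian on neither side, as well as left noetherian counterexamples whose injective profiles we compute. We also show that a simple domain of right Krull dimension one can have any dual Krull dimension. This answers a question of Albu and Smith on extending the Hopkins--Levitzki theorem.
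\end{abstract}

\section{Introduction and preliminaries}

In this paper rings are associative and have an identity, and modules are right modules when no side is mentioned. We fix an arbitrary field $k$. Algebras and tensor products are taken over $k$, and algebras, unlike rings, are not required to have an identity. By a {\it proper cyclic} module over a ring $R$ we mean a module isomorphic to $R/L$ for a nonzero right ideal $L$. We say that $R$ satisfies the {\it right restricted minimum condition} if all its proper cyclic modules are artinian. For a domain, this means that the right Krull dimension is at most one (see Lemma \ref{dimensions}).

By the Hopkins--Levitzki theorem, right artinian rings are right noetherian. Cohen proved in \cite{cohen} that commutative rings with the restricted minimum condition are noetherian too. Camillo and Krause \cite{camillo} asked whether every ring with the right restricted minimum condition is right noetherian; see the book of Jain, Srivastava and Tuganbaev \cite{jain} for an account of the problem. The answer is yes if every nonzero right ideal contains a nonzero ideal, since the Hopkins--Levitzki theorem then applies to the factor rings. It is also yes for right $V$-rings, by work of Michler and Villamayor \cite{michler} which Boyle and Goodearl \cite{boyle} extended to all $V$-rings with Krull dimension. Among related results, Chatters \cite{chatters} proved that hereditary noetherian domains satisfy the condition, and Huynh, Jain and L\'opez-Permouth \cite{huynh} proved that a simple ring is right noetherian if its cyclic singular modules are extending. Nazemian and Yazdonov \cite{nazemian} recently found a non-noetherian prime ring satisfying another weak minimum condition, but their ring has infinite Goldie dimension, and hence no Krull dimension. To our knowledge, the problem of Camillo and Krause has remained open. We give counterexamples in Theorems \ref{onesided} and \ref{twosided}.

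A second question involves the Krull dimension $\Kdim M$ of a module. Recall that $\Kdim 0 = -1$, and that $\Kdim M \leq \alpha$ for an ordinal $\alpha$ if, in every descending sequence of submodules of $M$, almost all factors have Krull dimension less than $\alpha$. Ascending sequences define in the same way the dual Krull dimension $\Ndim M$, so $\Ndim M \leq 0$ means that $M$ is noetherian. For either dimension, the value on an extension is the maximum of the values on the submodule and the quotient (see \cite{gordon}, \cite{lemonnier}). Albu and Smith asked whether $\Ndim R_R \leq \Kdim R_R$ for every ring with right Krull dimension, and verified this for several classes of rings (\cite{albusmith}; see also \cite{albu}). The case $\Kdim R_R = 0$ is the Hopkins--Levitzki theorem. Theorem \ref{pairs} shows that there is no other relation between the two values, even for simple domains.

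We use the terminology of L\'opez-Permouth and Simental \cite{lopez}. A {\it Wisbauer class} is a class of modules closed under submodules, quotients and direct sums. A {\it linear filter} is a nonempty set of right ideals closed under finite intersections, under passing to larger right ideals, and under $L \mapsto \{s \in R : rs \in L\}$ for each $r \in R$. A {\it portfolio} is the injectivity domain $\{N : M \text{ is } N\text{-injective}\}$ of some module $M$, and the portfolios form a lattice $i\mathcal{P}(R)$, the {\it injective profile} of $R$. These notions are related as follows.

\begin{proposition}\label{dictionary}
Let $R$ be a ring.
\begin{enumerate}
\item {\rm (\cite[Chapter VI]{stenstrom})} The map $\mathcal{W} \mapsto \{L : R/L \in \mathcal{W}\}$ is an isomorphism from the lattice of Wisbauer classes to the lattice of linear filters.
\item {\rm (\cite[Theorem 2.9]{lopez})} The portfolios are exactly the Wisbauer classes that contain all simple modules.
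\end{enumerate}
\end{proposition}

It is deduced in \cite[Proposition 2.11]{lopez} that the profile of a right Ore domain, other than a division ring, has a single coatom: the class of singular modules, whose filter consists of all nonzero right ideals. We prescribe this class in advance. Starting from a category in which finitely generated objects are artinian but not always noetherian, we build a domain over which that category is a Wisbauer class, and we arrange for its filter to be the set of all nonzero right ideals.

Some ingredients have precedents. Cyclic artinian modules of infinite, even uncountable, length were constructed over group algebras by Hartley \cite{hartley}. Cohn and Schofield \cite{cohnschofield} used free constructions to produce principal ideal domains with unexpected properties. We use the sandwich multiplication of Rees matrix rings, and our Lemma \ref{submodules} is a density argument in the manner of Jacobson. The one substantial outside result in the construction is the following theorem of Cohn. It expresses that the free algebra is a fir, so that its universal localization at the full matrices is a division ring, the {\it free field}.

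\begin{proposition}[{\cite[Sections 2.5 and 7.5]{cohn}}]\label{freefield}
Let $X$ be a set. There is a division ring $D$, containing the free algebra $k\langle X\rangle$ and generated by it as a division ring, with the following property. Let $\rho_0 : k\langle X\rangle \rightarrow T$ be a ring homomorphism. If $\rho_0$ takes every square matrix that is invertible over $D$ to a matrix that is invertible over $T$, then $\rho_0$ extends uniquely to a ring homomorphism $D \rightarrow T$.
\end{proposition}

We write $J(R)$ for the Jacobson radical of $R$. For an algebra $Q$, we let $Q^1 = k \oplus Q$ be the ring obtained by adjoining an identity, and a $Q$-module is a unital $Q^1$-module. The algebra $Q$ is {\it radical} if $1+q$ is invertible in $Q^1$ for all $q \in Q$. In that case $J(Q^1) = Q$, so $1+Z$ is invertible in $\mathbb{M}_n(Q^1)$ for all $Z \in \mathbb{M}_n(Q)$.

\section{The restricted minimum condition and the injective profile.}

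We begin by expressing both questions in terms of singular modules. For the dimensions, this is done by a standard lemma.

\begin{lemma}\label{dimensions}
Let $R$ be a domain that is not a division ring. Then
$$\Kdim R_R = \sup_{L \neq 0}\,(\Kdim R/L + 1) \qquad \text{and} \qquad \Ndim R_R = \sup_{L \neq 0}\, \Ndim R/L,$$
where $L$ runs over the nonzero right ideals. In each formula, one side is defined if the other one is.
\end{lemma}
\begin{proof}
Both dimensions pass to quotients, so we may assume that the right-hand side is defined. Call the two suprema $\beta$ and $\alpha$. A descending sequence of right ideals $L_n$ is either eventually zero, or each factor $L_n/L_{n+1}$ lies in a proper cyclic module. Hence $\Kdim R_R \leq \beta$. If $0 \neq a \in L$, all factors of the sequence $a^nR$ are isomorphic to $R/aR$, so $\Kdim R/L \leq \Kdim R/aR < \Kdim R_R$. This proves the first formula.

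An ascending sequence of right ideals is either zero or, from some point on, lies above a nonzero right ideal $L$. As $\alpha \geq 0$, this gives $\Ndim R_R \leq \alpha$. The reverse inequality holds because each $R/L$ is a quotient of $R$.
\end{proof}

\begin{definition}
For a ring $R$, let $\mathcal{F}(R)$ be the class of sums of modules of finite length, $\mathcal{A}(R)$ the class of sums of artinian modules, and $\mathcal{S}(R)$ the class of singular modules.
\end{definition}

\begin{proposition}\label{translation}
Let $R$ be a right Ore domain that is not a division ring. Then $\mathcal{F}(R) \subseteq \mathcal{A}(R) \subseteq \mathcal{S}(R)$ are portfolios, and $\mathcal{S}(R)$ is the largest portfolio different from $\Mod\text{-}R$. The right restricted minimum condition holds if and only if $\mathcal{A}(R) = \mathcal{S}(R)$. When it holds, the following are equivalent.
\begin{enumerate}
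\item $R$ is right noetherian.
\item $\mathcal{F}(R) = \mathcal{S}(R)$.
\item A module that is injective relative to all modules of finite length is injective relative to all singular modules.
\end{enumerate}
\end{proposition}
\begin{proof}
All three are Wisbauer classes. The filter of $\mathcal{S}(R)$ is the set of nonzero right ideals, so $\mathcal{S}(R)$ is the largest Wisbauer class that does not contain $R$. Since $R_R$ is not artinian, the stated inclusions follow. The three classes contain the simple modules, so they are portfolios by Proposition \ref{dictionary}.

Comparing filters, $\mathcal{A}(R) = \mathcal{S}(R)$ says that the proper cyclic modules are artinian, and (2) says that they have finite length. Thus $(1) \Leftrightarrow (2)$ follows from Lemma \ref{dimensions}. Finally, (3) says that every portfolio containing $\mathcal{F}(R)$ contains $\mathcal{S}(R)$. This is equivalent to (2), because $\mathcal{F}(R)$ is itself a portfolio.
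\end{proof}

We are therefore looking for an Ore domain with $\mathcal{F}(R) \neq \mathcal{A}(R) = \mathcal{S}(R)$.

\section{Domains with prescribed singular modules.}

Following Tominaga \cite{tominaga}, a module $M$ over an algebra $C$ is {\it $s$-unital} if $m \in mC$ for all $m \in M$.

\begin{definition}
An admissible pair $(Q,C)$ consists of a radical algebra $Q$ and a subalgebra $C \neq Q$ such that the $C$-bimodule $Q/C$ is $s$-unital as a right module and as a left module.
\end{definition}

Note that $C$ is only a subalgebra of $Q$, and is not itself radical. We will realize the $s$-unital $C$-modules as the singular modules over a domain. The first lemma is Tominaga's.

\begin{lemma}\label{units}
Let $m_1, \dots, m_n$ be elements of (possibly different) $s$-unital $C$-modules. There is $e \in C$ with $m_ie = m_i$ for all $i$. Consequently, the $s$-unital modules form a Wisbauer class.
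\end{lemma}
\begin{proof}
Suppose that $1-e'$ annihilates $m_1, \dots, m_{n-1}$, where $e' \in C$. Choose $e'' \in C$ such that $1-e''$ annihilates $m_n(1-e')$, and define $e$ by $1-e = (1-e')(1-e'')$. This proves the first assertion by induction, and closure under direct sums follows. Closure under submodules and quotients is immediate.
\end{proof}

For the rest of this section, fix an admissible pair $(Q,C)$. Let $X$ be a set of cardinality $\kappa = \max(\aleph_0, |k|, |C|)$, and let $D$ be the free field on $X$. Since $k\langle X\rangle$ generates $D$, the field $k$ is central in $D$ and $|D| = \kappa$. Fix a nonzero $k$-linear map $\lambda : D \rightarrow k$. If $u_1, \dots, u_n \in D$ are linearly independent over $k$, there are $u_1^*, \dots, u_n^* \in D$ with
\begin{equation}\label{dual}
\lambda(u_iu_j^*) = \delta_{ij}.
\end{equation}
Indeed, if the map $D \rightarrow k^n$, $a \mapsto (\lambda(u_ia))_i$, were not onto, some nonzero linear combination $u$ of the $u_i$ would satisfy $\lambda(uD) = 0$, whereas $uD = D$. The same holds with the order of the factors reversed.

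Let $I = D \otimes Q \otimes D$, with $D$ acting on the two outer factors, and define
$$(a \otimes q \otimes b)(a' \otimes q' \otimes b') = \lambda(ba')\, a \otimes qq' \otimes b'.$$
This product is associative. It satisfies $(dy)z = d(yz)$, $(yd)z = y(dz)$ and $(yz)d = y(zd)$ for $y,z \in I$ and $d \in D$. Hence $T = D \oplus I$ is a ring, $I$ is an ideal, and $T/I = D$. Put $I_C = D \otimes C \otimes D$. Then $T_C = D \oplus I_C$ is a subring of $T$.

\begin{lemma}\label{radical}
The ideal $I$ is contained in $J(T)$.
\end{lemma}
\begin{proof}
Let $z = \sum_{i=1}^n a_i \otimes q_i \otimes b_i$. For $Y = (y_{ij}) \in \mathbb{M}_n(Q)$, write $[Y] = \sum_{i,j} a_i \otimes y_{ij} \otimes b_j$. Then $z = [Z]$ for a diagonal matrix $Z$, and $[Z][Y] = [Z\Lambda Y]$, where $\Lambda = (\lambda(b_ia_j)) \in \mathbb{M}_n(k)$. As $Q$ is radical, we may take $Y = -(1+Z\Lambda)^{-1}Z$. Then $Z + Y + Z\Lambda Y = 0$, that is, $(1+z)(1+[Y]) = 1$. So every element of $1+I$ is right invertible.
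\end{proof}

Since $|I_C| \leq \kappa$, we can choose a surjection
$$X \longrightarrow I_C \times I_C, \qquad x \longmapsto (\varepsilon_x, g_x).$$
We use it to obtain a second embedding of $D$ in $T$.

\begin{lemma}\label{rho}
There is a homomorphism of unital algebras $\rho : D \rightarrow T$ such that $\rho(d) - d \in I$ for all $d \in D$, and
\begin{equation}\label{generators}
\rho(x) = (1-\varepsilon_x)\,x\,(1-\varepsilon_x) + g_x \qquad \text{for all } x \in X.
\end{equation}
\end{lemma}
\begin{proof}
Formula (\ref{generators}) defines a homomorphism $\rho_0 : k\langle X\rangle \rightarrow T$ whose composite with $T \rightarrow T/I = D$ is the inclusion. By Lemma \ref{radical}, a square matrix over $T$ is invertible as soon as it is invertible modulo $I$. So Proposition \ref{freefield} extends $\rho_0$ to $\rho : D \rightarrow T$. By the uniqueness in that proposition, the composite of $\rho$ with $T \rightarrow D$ is the identity.
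\end{proof}

\begin{definition}
With these choices, the domain associated with $(Q,C)$ is
$$R = \{d \in D : \rho(d) \in T_C\}.$$
\end{definition}

By (\ref{generators}), we have $k\langle X\rangle \subseteq R \subseteq D$. For an $s$-unital $C$-module $M$, let $\Phi(M) = M \otimes D$. This is a $T_C$-module under
$$(m \otimes v)d = m \otimes vd, \qquad (m \otimes v)(a \otimes c \otimes b) = \lambda(va)\, mc \otimes b.$$
We make it an $R$-module by setting $w \cdot r = w\rho(r)$. The functor $\Phi$ is exact and faithful, and it commutes with direct sums. For a left module $M$ we define $\Phi'(M) = D \otimes M$ in the same way, with $(a \otimes c \otimes b)(v \otimes m) = \lambda(bv)\, a \otimes cm$.

\begin{lemma}\label{submodules}
Let $M$ be an $s$-unital $C$-module.
\begin{enumerate}
\item Every element of $\Phi(M)$ has a nonzero annihilator in $R$.
\item The map $N \mapsto \Phi(N)$ is an isomorphism from the lattice of $C$-submodules of $M$ to the lattice of $R$-submodules of $\Phi(M)$.
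\item $\Phi(M)$ is cyclic if and only if $M$ is finitely generated.
\item If $M \neq 0$, then $\Phi(M)$ is a faithful $R$-module.
\end{enumerate}
Moreover, the functor $\Phi$ is full.
\end{lemma}
\begin{proof}
Let $w = \sum_{i=1}^n m_i \otimes u_i$, with the $u_i$ linearly independent. Choose $e$ as in Lemma \ref{units} and $u_j^*$ as in (\ref{dual}), and put $\varepsilon = \sum_j u_j^* \otimes e \otimes u_j \in I_C$. Then $w\varepsilon = w$. For any $g \in I_C$ there is $x \in X$ with $(\varepsilon_x, g_x) = (\varepsilon, g)$, and for this $x$ we have
$$w \cdot x = w(1-\varepsilon)x(1-\varepsilon) + wg = wg.$$
Taking $g = 0$ proves (1). Taking $g = u_j^* \otimes c \otimes b$ shows that $m_jc \otimes b \in w \cdot R$ for all $c \in C$ and $b \in D$. On the other hand, $\Phi(\sum_j m_jC)$ is an $R$-submodule containing $w$. Therefore
\begin{equation}\label{cyclic}
w \cdot R = \Phi(m_1C + \dots + m_nC).
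\end{equation}
Every submodule is a sum of cyclic ones, so the map in (2) is onto. It clearly preserves and reflects inclusions. Since $D$ is infinite-dimensional, (\ref{cyclic}) also gives (3).

For (4), let $0 \neq r \in R$ and write $\rho(r) = r + \sum_{i=1}^n a_i \otimes c_i \otimes b_i$. There is a nonzero $v \in D$ with $\lambda(va_i) = 0$ for all $i$. If $0 \neq m \in M$, then $(m \otimes v) \cdot r = m \otimes vr \neq 0$.

Finally, let $h : \Phi(M) \rightarrow \Phi(M')$ be $R$-linear. By (2), its graph is $\Phi(N)$ for a submodule $N$ of $M \oplus M'$. The projection $N \rightarrow M$ becomes bijective after tensoring with $D$, so it is bijective. Thus $N$ is the graph of a homomorphism $f$, and $h = \Phi(f)$.
\end{proof}

By Lemma \ref{submodules}, the modules isomorphic to some $\Phi(M)$ form a Wisbauer class. To identify it, we only need to find its linear filter.

\begin{theorem}\label{realization}
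Let $R$ be the domain associated with an admissible pair $(Q,C)$. Then $R$ is a simple left and right Ore domain of cardinality $\max(\aleph_0, |k|, |C|)$, and it is not a division ring. Furthermore:
\begin{enumerate}
\item $\Phi$ is an equivalence from the category of $s$-unital $C$-modules to $\mathcal{S}(R)$.
\item Every proper cyclic $R$-module is isomorphic to $\Phi(M)$, where $M$ is a quotient of a finitely generated submodule of $(Q/C)^n$ for some $n$.
\end{enumerate}
The same statements, and those of Lemma \ref{submodules}, hold for left modules and $\Phi'$.
\end{theorem}
\begin{proof}
By the definition of $R$, the map $\rho$ induces an embedding of right $R$-modules
$$D/R \longrightarrow T/T_C \cong D \otimes (Q/C) \otimes D = \Phi(D \otimes (Q/C)).$$
Here $R$ acts on $T/T_C$ through $\rho$, and the $C$-module $D \otimes (Q/C)$ is a direct sum of copies of $Q/C$. Let $L$ be a right ideal and $0 \neq a \in L$. The map $R \rightarrow D/R$, $r \mapsto a^{-1}r + R$, has kernel $aR$. By Lemma \ref{submodules}, $R/aR \cong \Phi(N)$ for a finitely generated submodule $N$ of some $(Q/C)^n$. The same lemma shows that its quotient $R/L$ is isomorphic to $\Phi(N/N')$ for some $N' \subseteq N$. This proves (2).

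Let $\mathcal{W}$ be the Wisbauer class of modules isomorphic to some $\Phi(M)$. Its filter contains every nonzero right ideal by (2), and does not contain $0$ by Lemma \ref{submodules}(1). So the nonzero right ideals form a linear filter. In particular any two of them have nonzero intersection, and $R$ is right Ore. Now $\mathcal{W}$ and $\mathcal{S}(R)$ have the same filter, so they are equal by Proposition \ref{dictionary}. As $\Phi$ is full and faithful, (1) follows.

The singular module $\Phi(Q/C)$ is nonzero, so $R$ is not a division ring. If $L$ is a nonzero two-sided ideal, then $R/L$ belongs to $\mathcal{W}$ and is not faithful, so $R/L = 0$ by Lemma \ref{submodules}(4). Thus $R$ is simple. Its cardinality is $\kappa$, since $X \subseteq R \subseteq D$.

The hypotheses on $(Q,C)$, the ring $T$ and formula (\ref{generators}) are left-right symmetric. Hence the mirror images of these arguments apply to the same ring $R$.
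\end{proof}

\begin{corollary}\label{profile}
The lattice $i\mathcal{P}(R)$ is obtained by adjoining a new greatest element to the lattice of those Wisbauer classes of $s$-unital $C$-modules that contain every simple $s$-unital module.
\end{corollary}
\begin{proof}
By Propositions \ref{dictionary} and \ref{translation}, the portfolios other than $\Mod\text{-}R$ are the Wisbauer classes inside $\mathcal{S}(R)$ that contain all simple modules, and all simple modules are singular. Now apply the equivalence $\Phi$.
\end{proof}

\section{Domains of Krull dimension one with long ascending chains.}

Our admissible pairs come from two points of the projective line. Let $K = k(t)$ and $O = k[t]_{(t)}$, and put
$$\mathfrak{m} = \{f/g \in K : f, g \in k[t],\ \deg f < \deg g\}, \qquad \mathfrak{c} = \mathfrak{m} \cap O.$$
Let $E = K/O$ and $E_n = t^{-n}O/O$. The proper $O$-submodules of $E$ are $0 = E_0 \subset E_1 \subset \cdots$, so $E$ is artinian.

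\begin{lemma}\label{line}
The algebra $\mathfrak{m}$ is radical, the natural map $\mathfrak{m}/\mathfrak{c} \rightarrow E$ is bijective, and $\mathfrak{c} + t^nO = O$ for all $n \geq 1$. In particular, a torsion $O$-module is $s$-unital over $\mathfrak{c}$, and its $\mathfrak{c}$-submodules are its $O$-submodules.
\end{lemma}
\begin{proof}
The algebra $\mathfrak{m}$ is the maximal ideal of the local ring $O_\infty = k[t^{-1}]_{(t^{-1})}$, so it is radical. It contains $t^{-1}, t^{-2}, \dots$, whose classes span $E$. A polynomial $p$ of degree less than $n$ is congruent modulo $t^nO$ to $p/(1+t^n) \in \mathfrak{c}$, so $\mathfrak{c} + t^nO = O$. Hence $m\mathfrak{c} = mO$ whenever $mt^n = 0$.
\end{proof}

Let $\Pi$ be a nonempty partially ordered set. Let $B$ be the algebra with basis $\{e_{ij} : i, j \in \Pi,\ j \leq i\}$, multiplied as matrix units. Put
$$Q = B \otimes \mathfrak{m}, \qquad C = B \otimes \mathfrak{c}.$$
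An element of $Q$ lies in $B_F \otimes \mathfrak{m}$, where $B_F$ is the finite-dimensional algebra of a finite subset $F$ of $\Pi$. The ring $B_F \otimes O_\infty$ is a finite module over $O_\infty$, so its ideal $B_F \otimes \mathfrak{m}$ lies in its Jacobson radical. Thus $Q$ is radical. Also $Q/C = B \otimes E$, and each element of this bimodule is fixed on both sides by $\sum_{i \in F} e_{ii} \otimes (1+t^n)^{-1}$ for suitable $F$ and $n$. So $(Q,C)$ is admissible. We denote the associated domain by $R_\Pi$.

\begin{proposition}\label{poset}
For each $i \in \Pi$ there are a proper cyclic right $R_\Pi$-module $U_i$ and a proper cyclic left $R_\Pi$-module $V_i$ with the following properties.
\begin{enumerate}
\item The submodule lattice of $U_i$ is isomorphic to the lattice of lower sets of $\{j : j \leq i\}$. That of $V_i$ is isomorphic to the lattice of upper sets of $\{j : j \geq i\}$.
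\item Every proper cyclic right module has a finite filtration whose factors are subquotients of modules $U_i$. The same holds for left modules and the $V_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Evaluation at $t = 0$ is a surjective homomorphism $C \rightarrow B$, through which $e_{ii}B$ is a cyclic $s$-unital $C$-module. Let $U_i = \Phi(e_{ii}B)$, which is proper cyclic by Lemma \ref{submodules}. A submodule of $e_{ii}B$ is stable under all the $e_{jj}$, so it is spanned by some of the $e_{ij}$. Since $e_{ij}e_{jl} = e_{il}$, such a span is a submodule exactly when the indices $j$ form a lower set. So (1) follows from Lemma \ref{submodules}.

A finitely generated submodule of a direct sum of copies of $B \otimes E$ lies in a finite direct sum of modules $e_{ii}B \otimes E_n$. Each of these has a filtration with $n$ factors isomorphic to $e_{ii}B$. So (2) follows from Theorem \ref{realization}(2). For left modules, use $V_i = \Phi'(Be_{ii})$.
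\end{proof}

We can now answer the question of Camillo and Krause. We write $[0,\gamma]$ for the chain of ordinals that are at most $\gamma$.

\begin{theorem}\label{onesided}
Let $\gamma$ be an infinite ordinal. The $k$-algebra $R = R_{[0,\gamma]}$ is a simple Ore domain with the following properties.
\begin{enumerate}
\item $R/L$ is artinian for every nonzero right ideal $L$.
\item $R$ has a cyclic right module whose submodules form a well-ordered chain of type $\gamma + 2$. In particular, $R$ is not right noetherian.
\item $R$ is left noetherian.
\end{enumerate}
\end{theorem}
\begin{proof}
The lower sets of $[0,i]$ form a well-ordered chain of type $i+2$. So each $U_i$ is artinian, and (1) follows from Proposition \ref{poset}(2). The module $U_\gamma$ gives (2). The upper sets of a well-ordered set satisfy the ascending chain condition, so each $V_i$ is noetherian. Hence all proper cyclic left modules are noetherian, which gives (3).
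\end{proof}

For the question of Albu and Smith we need the dimensions of well-ordered chains. The computation is standard, and we include it for completeness.

\begin{lemma}\label{ordinals}
Let $\omega^\alpha \leq \mu < \omega^{\alpha+1}$. If the submodules of $M$ form a well-ordered chain of type $\mu+1$ under inclusion, then $\Ndim M = \alpha$. If they do so under reverse inclusion, then $\Kdim M = \alpha$.
\end{lemma}
\begin{proof}
The two statements are dual, and we prove the first by induction on $\alpha$. Index the submodules by $[0,\mu]$. Given an ascending sequence of indices $\mu_n$, write $\mu_{n+1} = \mu_n + \delta_n$. Since $\mu < \omega^{\alpha+1}$, almost all $\delta_n$ are less than $\omega^\alpha$. The corresponding factors are zero or, by induction, have dual Krull dimension less than $\alpha$. So $\Ndim M \leq \alpha$. For $\eta < \alpha$, all factors of the sequence with indices $\omega^\eta n$ have dual Krull dimension $\eta$, so $\Ndim M > \eta$. As $M \neq 0$, we get $\Ndim M = \alpha$.
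\end{proof}

\begin{theorem}\label{pairs}
For all ordinals $\alpha \geq 0$ and $\beta \geq 1$ there is a $k$-algebra $R$ which is a simple Ore domain with $\Kdim R_R = \beta$ and $\Ndim R_R = \alpha$.
\end{theorem}
\begin{proof}
Let $\Pi$ be the disjoint union of the chain $[0,\omega^\alpha]$ and the reversed chains $[0,\omega^\eta]^{\mathrm{op}}$ for $\eta < \beta$, with elements of different chains incomparable. Let $R = R_\Pi$, and apply Lemma \ref{ordinals} to the modules $U_i$.

For $i$ in the first chain, $U_i$ is artinian and $\Ndim U_i \leq \alpha$. For $i$ in the chain indexed by $\eta$, the module $U_i$ is noetherian and $\Kdim U_i \leq \eta$. In each case equality holds when $i$ is the greatest element of its chain. By Proposition \ref{poset}(2), the two suprema in Lemma \ref{dimensions} are $\sup_{\eta < \beta}(\eta+1) = \beta$ and $\alpha$.
\end{proof}

With $\beta = 1$ and $\alpha \geq 2$, the inequality $\Ndim R_R \leq \Kdim R_R$ fails. We close this section by computing the injective profile of the rings in Theorem \ref{onesided}. It displays the portfolios that lie between $\mathcal{F}(R)$ and $\mathcal{S}(R)$.

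\begin{proposition}\label{computed}
Let $R = R_{[0,\gamma]}$. Let $\mathcal{N}$ be the set of functions $\nu$ that assign to each pair $j \leq i \leq \gamma$ a value $\nu(i,j) \in \{0, 1, 2, \dots, \infty\}$, subject to
$$\nu(i,i) \geq 1, \qquad \nu(i,l) \leq \min(\nu(i,j), \nu(j,l)) \quad \text{for } l \leq j \leq i.$$
Then $i\mathcal{P}(R)$ is isomorphic to $\mathcal{N}$, ordered pointwise, with a new greatest element adjoined. The portfolio $\mathcal{S}(R)$ corresponds to the constant function $\infty$. The portfolio $\mathcal{F}(R)$ corresponds to the function whose value is $\infty$ when the interval $[j,i]$ is finite, and $0$ otherwise.
\end{proposition}
\begin{proof}
Call a $B \otimes O$-module $M$ a {\it representation} if $M = \bigoplus_i Me_{ii}$ and each $Me_{ii}$ is a torsion $O$-module. By Lemma \ref{line}, a representation is an $s$-unital $C$-module, and its $C$-submodules are its subrepresentations. Conversely, by Theorem \ref{realization}, every $s$-unital $C$-module is a subquotient of a direct sum of copies of $B \otimes E$, so it comes from a representation. By Corollary \ref{profile}, we must classify the Wisbauer classes $\mathcal{W}$ of representations that contain the simple ones. There is one simple representation for each $i$, namely $O/tO$ placed in position $i$.

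Let $\nu_{\mathcal{W}}(i,j)$ be the least $n \geq 0$ such that $e_{ij} \otimes t^n$ annihilates all members of $\mathcal{W}$, or $\infty$ if there is none. Since $e_{il} = e_{ij}e_{jl}$, we have $\nu_{\mathcal{W}} \in \mathcal{N}$. For $\nu \in \mathcal{N}$, let $\mathcal{W}_\nu$ be the class of representations annihilated by $e_{ij} \otimes t^{\nu(i,j)}$ whenever $\nu(i,j)$ is finite. This is a Wisbauer class containing the simple representations. Both assignments preserve order, and we show that they are mutually inverse.

Put $P_i = e_{ii}B \otimes O$. The inequalities on $\nu$ imply that
$$P_{i,n} = \bigoplus_{j \leq i} e_{ij} \otimes \left(O/t^{\min(n,\nu(i,j))}O\right)$$
is a quotient of $P_i$ and belongs to $\mathcal{W}_\nu$. Letting $n$ grow, we see that $\nu_{\mathcal{W}_\nu} = \nu$. Also, every member of $\mathcal{W}_\nu$ is a sum of quotients of the $P_{i,n}$.

Now let $\nu = \nu_{\mathcal{W}}$. Then $\mathcal{W} \subseteq \mathcal{W}_\nu$, and for equality it suffices to show that $P_{i,n} \in \mathcal{W}$. As $P_i/t^nP_i$ is artinian, there is a least submodule $L \supseteq t^nP_i$ with $P_i/L \in \mathcal{W}$. Let $j \leq i$ and suppose that $r = \min(n,\nu(i,j)) \geq 1$. There are $M \in \mathcal{W}$ and $m \in Me_{ii}$ with $m(e_{ij} \otimes t^{r-1}) \neq 0$. Let $L'$ be the kernel of $P_i \rightarrow M$, $p \mapsto mp$. Submodules of $P_i$ are the direct sums of their components, and the $j$-components of $L'$ and of $t^nP_i$ lie in $e_{ij} \otimes t^rO$. Since $L \subseteq L' + t^nP_i$, so does the $j$-component of $L$. Hence $P_{i,n}$ is a quotient of $P_i/L$, as required.

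The class of all representations corresponds to $\nu = \infty$. If $Me_{ij} \neq 0$, then $Me_{ll} \neq 0$ for all $l \in [j,i]$, so this interval is finite when $M$ has finite length. Conversely, if $[j,i]$ is finite, the quotient $\bigoplus_{l \in [j,i]} e_{il} \otimes (O/t^nO)$ of $P_i$ has finite length and is not annihilated by $e_{ij} \otimes t^{n-1}$. This identifies the function of $\mathcal{F}(R)$.
\end{proof}

\section{When the restricted minimum condition holds on both sides.}

The rings in Theorem \ref{onesided} do not satisfy the left restricted minimum condition, because $V_0$ is not artinian. One might hope that assuming the condition on both sides would restore Cohen's theorem. A different admissible pair shows that it does not.

\begin{theorem}\label{twosided}
There is a $k$-algebra $R$ of cardinality $\max(\aleph_0, |k|)$ which is a simple Ore domain and has the following properties.
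\begin{enumerate}
\item Every proper cyclic right module and every proper cyclic left module is artinian.
\item On each side, $R$ has a cyclic module whose submodules form a well-ordered chain of type $\omega+2$. In particular, $R$ is neither right nor left noetherian.
\item On each side, $R$ has only one simple module up to isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
We keep the notation of Lemma \ref{line}. Regard $K \otimes K$ as a $K$-bimodule by $f(a \otimes b)f' = fa \otimes bf'$. Then $P = O \otimes K + K \otimes O$ is an $O$-subbimodule. Let
$$Q = \mathfrak{m} \oplus (K \otimes K), \qquad C = \mathfrak{c} \oplus P, \qquad (f,w)(f',w') = (ff', fw' + wf').$$
The algebra $Q$ is radical, being an extension of $\mathfrak{m}$ by an ideal of square zero, and $C$ is a proper subalgebra. The map $(f, a \otimes b) \mapsto (f, b \otimes a)$ is an anti-automorphism of $Q$ that preserves $C$. It is therefore enough to study right modules.

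We have
$$Q/C = E \oplus (E \otimes E).$$
The subalgebra $\mathfrak{c}$ acts on the right through the $O$-module structures of the first summand and of the last tensor factor. Both are torsion, so $Q/C$ is $s$-unital by Lemma \ref{line}, and $(Q,C)$ is admissible. Let $R$ be the associated domain. By Theorem \ref{realization}, it is a simple Ore domain of the stated cardinality.

The ideal $P$ of $C$ annihilates $E \otimes E$, and its part $K \otimes O$ annihilates the first summand as well. For $u \in E$, $a \in O$ and $b \in K$, we have
\begin{equation}\label{action}
(u, 0)(0, a \otimes b) = (0, ua \otimes \overline{b}),
\end{equation}
where $\overline{b}$ is the class of $b$ in $E$. It follows that
$$N_n = E_n \oplus (E_n \otimes E), \qquad n \geq 1,$$
is an ascending chain of $C$-submodules with union $Q/C$. As an $O$-module, $N_n$ is the direct sum of $E_n$ and $n$ copies of $E$, so it is artinian. By Lemma \ref{line} it is artinian over $\mathfrak{c}$, and hence over $C$. Thus every finitely generated submodule of a direct sum of copies of $Q/C$ is artinian. Theorem \ref{realization}(2) and Lemma \ref{submodules} now give (1).

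The submodule $E_1 \otimes E$ has codimension one in $N_1$. By (\ref{action}) with $a = 1$, any element of $N_1$ outside this submodule generates $N_1$. Since $P$ annihilates $E_1 \otimes E$, the $C$-submodules of the latter are its $O$-submodules. So the complete list of submodules of $N_1$ is
$$0 \subset E_1 \otimes E_1 \subset E_1 \otimes E_2 \subset \cdots \subset E_1 \otimes E \subset N_1.$$
By Lemma \ref{submodules}, $\Phi(N_1)$ is a cyclic $R$-module with the same submodule lattice. This proves (2).

Finally, a simple $R$-module is proper cyclic, so it is isomorphic to $\Phi(S)$ for a simple subquotient $S$ of some $(Q/C)^n$. Since $P^2 = 0$, we have $SP = 0$. By Lemma \ref{line}, $S$ is then a simple $O$-module on which $C$ acts through $\mathfrak{c}$. Hence $S \cong O/tO$, and (3) follows.
\end{proof}

\end{document}
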